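\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\theoremstyle{plain}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\sset}[1]{\left\{#1\right\}}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\begin{document}

\title[Piercing with linearly many points]{Piercing hypergraphs and boxes with linearly many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ be a class of hypergraphs that is closed under deleting vertices and edges. We prove that the covering number $\tau$ is linear in the matching number $\nu$ throughout $\HH$ if and only if the Delaunay graphs of the members of $\HH$ have independent sets of linear size. We also prove that $\HH$ has $\e$-nets of size $O(1/\e)$ if and only if, for some $k\ge 2$, its $k$-uniform members have independent sets of linear size, and that this happens if and only if the dual class has such nets. The same method gives $\tau=O_d(\nu)$ for families of axis-parallel boxes in $\R^d$ whose members intersect only at corners, which removes the factor $\log\log\nu$ from a theorem of Chudnovsky, Spirkl and Zerbib. It also gives $\e$-nets of $O(1/\e)$ points for every family of planar regions of linear union complexity.
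\end{abstract}

\maketitle

\section{Introduction}

Let $H=(V,E)$ be a finite hypergraph. A \emph{matching} is a set of pairwise disjoint edges, and a \emph{cover} is a set of vertices meeting every edge. We write $\nu(H)$ for the largest size of a matching and $\tau(H)$ for the smallest size of a cover. For a nonnegative function $g$, let $g(X)$ be the sum of $g$ over a set $X$, and let $|g|$ be its total sum. A \emph{fractional cover} is a function $\mu:V\to\R_{\ge0}$ with $\mu(e)\ge1$ for every edge $e$. A \emph{fractional matching} is a function $z:E\to\R_{\ge0}$ such that $\deg_z(v):=\sum_{e\ni v}z(e)\le1$ for every vertex $v$. The minimum of $|\mu|$ equals the maximum of $|z|$ and is denoted by $\tau^*(H)$, so that $\nu\le\tau^*\le\tau$. Edges may be repeated. They may also be empty, but empty edges are disregarded in matchings and covers, fractional or not. A finite family $\F$ of subsets of $\R^d$ becomes a finite hypergraph when we keep one point for each pattern of membership in its sets.

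For which families is $\tau=O(\nu)$? Gy\'arf\'as and Lehel \cite{gyarfaslehel} asked whether this holds for axis-parallel rectangles, and Zerbib \cite{zerbib} has recently proved that it does. Wegner's sharper conjecture $\tau\le2\nu-1$ \cite{wegner} is false \cite{ajwani}. For axis-parallel boxes in $\R^d$ with $d\ge3$, Tomon \cite{tomon} showed that $\tau/\nu$ is unbounded, so a linear bound requires a restriction on the family. Following \cite{csz}, two boxes \emph{intersect at a corner} if a vertex of one of them lies in the other.

\begin{theorem}[Chudnovsky, Spirkl and Zerbib \cite{csz}]\label{thm:csz}
Let $\F$ be a finite family of axis-parallel boxes in $\R^d$, any two of which are disjoint or intersect at a corner. Then $\tau^*(\F)\le2^d\nu(\F)$ and $\tau(\F)=O_d(\nu(\F)\log\log\nu(\F))$.
\end{theorem}

For $d=2$ these families are families of pseudo-disks, and the bound is linear \cite{chanhar}. For $d\ge3$ we know of no improvement on Theorem~\ref{thm:csz}; it is still the bound recorded in \cite{dalalraman}.

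The loss in Theorem~\ref{thm:csz} occurs in passing from $\tau^*$ to $\tau$, which is usually done with $\e$-nets. An \emph{$\e$-net} of $H$ is a set of vertices meeting all edges of size at least $\e|V|$. The \emph{VC-dimension} of $H$ is the largest size of a set $X\subseteq V$ all of whose subsets have the form $e\cap X$ with $e\in E$. Haussler and Welzl \cite{hausslerwelzl} showed that bounded VC-dimension gives $\e$-nets of size $O(\frac1\e\log\frac1\e)$, and hence $\tau=O(\tau^*\log\tau^*)$. Here and below $\log=\log_2$. Nets of size $O(1/\e)$ do not always exist, even for lines \cite{alon} or for axis-parallel rectangles \cite{pachtardos}. Several sufficient conditions for their existence are known \cite{clarksonvaradarajan,pyrgaray,changrant,kellersmorodinsky}.

For the equality $\tau=\nu$ there is a classical characterization. A \emph{subhypergraph} of $H$ is obtained by deleting some vertices and some edges, and intersecting each remaining edge with the set of remaining vertices. A class of hypergraphs is \emph{hereditary} if it is closed under taking subhypergraphs. For example, the incidence hypergraphs between finite point sets and finite collections of regions from a given family form a hereditary class. The \emph{Delaunay graph} of $H$ has vertex set $E$, and two edges of $H$ are adjacent in it if some vertex of $H$ lies in both of them and in no other edge. The theorem on balanced hypergraphs can be stated as follows.

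\begin{theorem}[Berge and Las Vergnas \cite{berge}]\label{thm:berge}
All members of a hereditary class satisfy $\tau=\nu$ if and only if all of them have bipartite Delaunay graphs.
\end{theorem}

In this paper we determine which hereditary classes satisfy $\tau=O(\nu)$ (Theorem~\ref{thm:linear}) and which have $\e$-nets of size $O(1/\e)$ (Theorem~\ref{thm:nets}). We also give a quantitative criterion for $\tau=O(\nu)$ that does not require closure under deleting vertices (Theorem~\ref{thm:sparse}). We apply it to boxes in Theorem~\ref{thm:boxes} and to planar regions in Theorem~\ref{thm:union}.

We begin with the approximate form of Theorem~\ref{thm:berge}. In the next two theorems the implicit constants depend only on the class.

\begin{theorem}\label{thm:linear}
For a hereditary class $\HH$ the following are equivalent.
\begin{enumerate}
\item $\tau(H)=O(\nu(H))$ for $H\in\HH$.
\item $\tau^*(H)=O(\nu(H))$ for $H\in\HH$.
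\item There is a constant $c$ such that the Delaunay graph of every $(V,E)\in\HH$ has an independent set of size at least $|E|/c$.
\end{enumerate}
\end{theorem}

Thus it is enough to test a linear bound on the members of $\HH$ in which every vertex lies in at most two edges. Condition (3) holds in particular if the Delaunay graphs have linearly many edges. In that case an almost linear bound was proved by Keller and Smorodinsky \cite{kellersmorodinsky}.

A hypergraph is \emph{$k$-uniform} if all its edges have size $k$, and a set of vertices is \emph{independent} if it contains no edge. The \emph{dual} $H^*$ of $H$ has vertex set $E$ and an edge $\sset{e\in E:v\in e}$ for each $v\in V$.

\begin{theorem}\label{thm:nets}
For a hereditary class $\HH$ the following are equivalent.
\begin{enumerate}
\item $\tau(H)=O(\tau^*(H))$ for $H\in\HH$.
\item Every $H\in\HH$ has $\e$-nets of size $O(1/\e)$ for all $0<\e\le1$.
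\item There are constants $k\ge2$ and $c$ such that every $k$-uniform $(V,E)\in\HH$ has an independent set of size at least $|V|/c$.
\item $\tau(H^*)=O(\tau^*(H^*))$ for $H\in\HH$.
\end{enumerate}
\end{theorem}

Condition (3) asks only for a cover that omits a fixed fraction of the vertices, and only for one edge size. It holds, for instance, if for some $k$ the $k$-uniform members of $\HH$ have bounded chromatic number. Linear nets were known to follow from a stronger coloring property, namely that for every $j$ there is a $j$-coloring in which all edges of size at least a constant times $j$ receive all colors \cite{smorodinskyyuditsky}. The equivalence of (1) and (4) says that, for any family of regions, the unweighted hitting set problem has bounded integrality gap if and only if the unweighted set cover problem does.

The corner condition is destroyed by deleting points, so boxes need a different criterion. Call $H$ \emph{$c$-sparse} if every fractional matching $z$ satisfies
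\[
\sum_{e\cap f\ne\emptyset}z(e)z(f)\le c|z|,
\]
where the sum is over ordered pairs of edges and includes $e=f$.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $C$ such that, for $c,h\ge1$, every $c$-sparse hypergraph $H$ of VC-dimension at most $h$ satisfies
\[
\tau(H)\le Chc\log(2c)\,\tau^*(H)\le Chc^2\log(2c)\,\nu(H).
\]
\end{theorem}

\begin{theorem}\label{thm:boxes}
There is an absolute constant $C$ such that every family $\F$ as in Theorem~\ref{thm:csz} satisfies $\tau(\F)\le Cd^24^d\,\nu(\F)$.
\end{theorem}

In Section 2 we observe that the factor $c$ in the first bound of Theorem~\ref{thm:sparse} is needed, and so is an exponential dependence on $d$ in Theorem~\ref{thm:boxes}.

Our second application concerns closed planar regions bounded by Jordan curves. We assume general position: two boundaries meet in finitely many points and cross at each of them, no three boundaries have a common point, and none of the given points lies on a boundary. Let $\varphi:[1,\infty)\to[1,\infty)$ be nondecreasing. A family has \emph{union complexity} at most $n\varphi(n)$ if, for every $n$ and every $n$ of its members, at most $n\varphi(n)$ crossings of their boundaries lie on the boundary of their union. Small union complexity is known to give small nets in the dual problem, where regions are chosen to cover points \cite{clarksonvaradarajan,aronovezrasharir,changrant}. We show that it also gives small nets of points.

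\begin{theorem}\label{thm:union}
Let $\F$ be a finite family of planar regions of union complexity at most $n\varphi(n)$, and let $H$ be the hypergraph it induces on a finite point set. If $H$ has VC-dimension at most $h$, where $h\ge 1$, then it has an $\e$-net of size
\[
O\Big(\frac h\e\,\varphi(4/\e)\log\big(2\varphi(4/\e)\big)\Big).
\]
If $\varphi$ is constant, then $\tau(H)=O(\nu(H))$ and $H$ has $\e$-nets of size $O(1/\e)$, with constants depending only on $\varphi$.
\end{theorem}

For fat triangles this improves the bound $O(\frac1\e\log\log\frac1\e)$ of Aronov, Ezra and Sharir \cite{aronovezrasharir}. We write $\log^*$ for the iterated logarithm.

\begin{corollary}\label{cor:fat}
Fix $\theta>0$. Every finite planar point set has an $\e$-net of size $O(\frac1\e\log^*\frac1\e\cdot\log\log^*\frac1\e)$ with respect to the triangles whose angles are all at least $\theta$.
\end{corollary}
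\begin{proof}
Keep one triangle for each subset of the points that such a triangle cuts out. Enlarge and perturb the triangles slightly, so that these subsets are unchanged, the family is in general position, and all angles are at least $\theta/2$. Triangles have bounded VC-dimension. By a theorem of Aronov, de Berg, Ezra and Sharir \cite{fat}, triangles with angles bounded below by a constant have union complexity $O(n\log^*n)$. Now apply Theorem~\ref{thm:union}.
\end{proof}

All our covers are built by sampling from an optimal fractional cover and repeating the process on the edges that were missed. This scheme is due to Rao, Eom and Kim \cite{rao}, and is also used in \cite{zerbib,govindarajan}. It shows that a family of axis-parallel rectangles satisfies $\tau=O(\nu)$ if all its subfamilies satisfy $\tau^*=O(\nu)$. The analysis in those papers counts configurations of disjoint rectangles in the plane. Ours shows that if the scheme fails, then some large fractional matching consists of edges that overlap very little. The idea of forcing small overlaps by a net inside an edge appears in the work of Pyrga and Ray \cite{pyrgaray}. Our theorems do not contain the result on rectangles, and we do not know whether it extends to all hypergraphs of bounded VC-dimension.

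Section 2 analyzes the sampling scheme and proves Theorems~\ref{thm:sparse} and~\ref{thm:boxes}. Section 3 contains the main lemma on independent sets. Theorems~\ref{thm:nets}, \ref{thm:linear} and~\ref{thm:union} are proved in Sections 4, 5 and 6, respectively.

\section{Proofs of Theorems~\ref{thm:sparse} and~\ref{thm:boxes}}

We use the $\e$-net theorem in the following form.

\begin{theorem}[\cite{hausslerwelzl,blumer}]\label{thm:hw}
There is an absolute constant $C$ with the following property. Let $H$ have VC-dimension at most $h$, where $h\ge1$, fix a probability measure on its vertices, and let $0<\e,\delta\le1/2$. With probability at least $1-\delta$, a sample of at least $\frac C\e(h\log\frac1\e+\log\frac1\delta)$ independent random vertices meets all edges of measure at least $\e$.
\end{theorem}

An \emph{$\eta$-spread pair} in $H$ consists of a function $\mu:V\to\R_{\ge0}$ and a nonzero fractional matching $z$ such that $|\mu|\le4|z|$, and every edge $e$ with $z(e)>0$ satisfies
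\begin{equation}\label{eq:spread}
1\le\mu(e)\le4\qquad\text{and}\qquad\sum_{f\in E}z(f)\mu(e\cap f)^2\le\eta.
\end{equation}

\begin{proposition}\label{prop:spread}
There is an absolute constant $C$ such that the following holds for $h\ge1$ and $0<\eta\le1/2$. If $H$ has VC-dimension at most $h$ and has no $\eta$-spread pair, then $\tau(H)\le Ch\eta^{-1}\log(1/\eta)\,\tau^*(H)$.
\end{proposition}
\begin{proof}
Put $t=C_0h\eta^{-1}\log(1/\eta)$, where $C_0$ is a large absolute constant. We may assume that $H$ has a nonempty edge, so that $r:=\tau^*(H)\ge1$. Let $\mu$ be a fractional cover with $|\mu|=r$. Let $P$ consist of $\ceil{tr}$ independent vertices with distribution $\mu/r$, and let $H_P$ be obtained from $H$ by deleting the edges that meet $P$. We claim that
\begin{equation}\label{eq:halve}
\Ex\,\tau^*(H_P)\le r/2.
\end{equation}

Suppose not. For each $P$ choose a maximum fractional matching $z_P$ of $H_P$, extended by zero to $E$. Then $\bar z=\Ex\,z_P$ is a fractional matching of $H$ with $|\bar z|>r/2$. We have
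\[
\sum_e\bar z(e)\mu(e)=\sum_v\mu(v)\deg_{\bar z}(v)\le r,
\]
so the edges with $\mu(e)>4$ have total $\bar z$-weight at most $r/4$. Let $z$ be obtained from $\bar z$ by changing their weights to zero. Then $|z|\ge r/4$.

Fix an edge $e$ with $z(e)>0$, so that $1\le\mu(e)\le4$. Call $P$ \emph{good} if it meets every edge $f$ with $\mu(e\cap f)\ge\eta/8$. The number of draws that fall in $e$ is binomial with mean at least $t$. By Chebyshev's inequality it is less than $t/2$ with probability at most $4/t\le\eta/64$. Given this number, the draws in $e$ are independent and have distribution $\mu/\mu(e)$ on $e$. Theorem~\ref{thm:hw}, with $\e=\eta/32$ and $\delta=\eta/64$, now shows that $P$ is good with probability at least $1-\eta/32$.

For every $P$ we have $\sum_fz_P(f)\mu(e\cap f)\le\mu(e)\le4$, because $z_P$ is a fractional matching. Hence $\sum_fz_P(f)\mu(e\cap f)^2$ is always at most $16$. If $P$ is good, then it is at most $4\cdot\eta/8$, because the edges in the support of $z_P$ miss $P$. Taking expectations,
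\[
\sum_fz(f)\mu(e\cap f)^2\le\frac\eta2+16\cdot\frac\eta{32}=\eta.
\]
So $(\mu,z)$ is an $\eta$-spread pair. This contradiction proves \eqref{eq:halve}.

Consequently some set $P$ of at most $(t+1)r$ vertices has $\tau^*(H_P)\le r/2$. Both hypotheses are preserved when edges are deleted, so we can repeat this step until no nonempty edge is left. The resulting cover has size at most $(t+1)(r+r/2+\cdots)\le2(t+1)r$.
\end{proof}

The proof gives an algorithm. By \eqref{eq:halve}, a sample satisfies $\tau^*(H_P)\le3r/4$ with probability at least $1/3$, and this can be checked by linear programming. Thus, given $h$ and $\eta$, a cover of size at most $4(t+1)\tau^*(H)$ can be found in expected time polynomial in $t$ and the size of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\eta=1/(32c)$, and suppose that $(\mu,z)$ is an $\eta$-spread pair. Since $\sum_v\mu(v)\deg_z(v)=\sum_ez(e)\mu(e)\ge|z|$, the Cauchy--Schwarz inequality gives
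\[
\sum_{e,f}z(e)z(f)\mu(e\cap f)=\sum_v\mu(v)\deg_z(v)^2\ge\frac{|z|^2}{|\mu|}\ge\frac{|z|}4.
\]
By the same inequality, the square of the left-hand side is at most
\[
\sum_{e\cap f\ne\emptyset}z(e)z(f)\cdot\sum_{e,f}z(e)z(f)\mu(e\cap f)^2\le c|z|\cdot\eta|z|=\frac{|z|^2}{32}.
\]
This is a contradiction, so Proposition~\ref{prop:spread} gives the first bound.

The weighted form of Tur\'an's theorem \cite{motzkinstraus}, applied to the intersection graph of the nonempty edges, states that
\[
\nu(H)\sum_{e\cap f\ne\emptyset}z(e)z(f)\ge|z|^2
\]
for all nonnegative weights $z$. For a maximum fractional matching this gives $\tau^*(H)\le c\nu(H)$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
Let $z$ be a fractional matching of $\F$. For each $F\in\F$, the boxes containing a corner of $F$ have total weight at most $2^d$. In every intersecting ordered pair, the first box contains a corner of the second or the second contains a corner of the first. Therefore $\F$ is $2^{d+1}$-sparse; this is the count used in \cite{csz}. Axis-parallel boxes in $\R^d$ have VC-dimension at most $2d$, and so Theorem~\ref{thm:sparse} gives the result.
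\end{proof}

Two standard examples show the limits of these bounds. First, as in \cite{alon}, take the combinatorial lines in $\sset{1,\dots,c}^n$. This hypergraph is $c$-uniform, and hence $c$-sparse. It has VC-dimension at most $2$ and $\tau^*\le c^{n-1}$. By the density Hales--Jewett theorem \cite{dhj}, it has $\tau=(1-o(1))c^n$ as $n\to\infty$.

Second, the squares of side $2$ centered at $(0,0)$, $(2,-1)$, $(4,1)$, $(2,3)$ and $(0,2)$ have a $5$-cycle as their intersection graph. Their $m$-fold products are $5^m$ congruent cubes in $\R^{2m}$, and intersecting congruent cubes intersect at a corner. No point lies in more than $2^m$ of them, and $\nu\le5^{m/2}$ by Lov\'asz's theorem on the Shannon capacity of the $5$-cycle \cite{lovasz}. Hence $\tau/\nu\ge(\sqrt5/2)^m$.

\section{Definitions and tools}

Let $k\ge2$ be an integer and let $c\ge1$. We say that $H=(V,E)$ has \emph{property $P(k,c)$} if every $k$-uniform subhypergraph of $H$ with $n$ vertices has an independent set of size at least $n/c$. Equivalently, every $S\subseteq V$ has a subset $I(S)$ of size at least $|S|/c$ such that no edge $e$ satisfies both $|e\cap S|=k$ and $e\cap S\subseteq I(S)$. The property passes to subhypergraphs.

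\begin{observation}\label{obs:vc}
If $H$ or $H^*$ has property $P(k,c)$, then $H$ has VC-dimension at most $2^{ck+1}$.
\end{observation}
\begin{proof}
A hypergraph of VC-dimension $n\ge k$ has the complete $k$-uniform hypergraph on $n$ vertices as a subhypergraph, and the independent sets of the latter have size less than $k$. So property $P(k,c)$ bounds the VC-dimension by $ck$. Moreover, if $H^*$ has VC-dimension $n$, then $H$ has VC-dimension less than $2^{n+1}$ \cite{assouad}.
\end{proof}

Let $\B$ be a finite family of subsets of $V$, called \emph{blocks}, with weights $w:\B\to\R_{\ge0}$. For $T\subseteq V$, let $w_T$ be the total weight of the blocks containing $T$. We abbreviate $w_{\{v\}}$ and $w_{\{u,v\}}$ to $w_v$ and $w_{uv}$. For a function $g$ on $V$ we put $g^T=\prod_{v\in T}g(v)$.

The next lemma says that under property $P(k,c)$, an evenly distributed system of blocks cannot have small codegrees. Statements of this kind are familiar from the container method \cite{bms,saxtonthomason}. We give a direct proof, which differentiates a partition function as in the occupancy method \cite{davies}.

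\begin{lemma}\label{lem:main}
For all $k\ge2$ and $c,L\ge1$ there is $\eta=\eta(k,c,L)>0$ with the following property. Let $H=(V,E)$ have property $P(k,c)$, let $p:V\to[0,1]$ satisfy $s:=|p|>0$, and let $\B$ be a family of blocks with weights $w$. Suppose that
\begin{enumerate}
\item[(a)] every block is contained in an edge $e$ with $p(e)\le1$;
\item[(b)] $\sum_Bw(B)p(B)^k\le Ls$;
\item[(c)] $\sum_Bw(B)g(B)^k\ge|g|^k/(Ls^{k-1})$ for every $g:V\to\R_{\ge0}$ that vanishes wherever $p$ does.
\end{enumerate}
Then
\begin{equation}\label{eq:codegree}
\sum_vp(v)^2w_v+\sum_{u\ne v}p(u)p(v)w_{uv}^2>\eta s.
\end{equation}
\end{lemma}
\begin{proof}
Define the constants
\begin{gather*}
b=4c,\qquad q=\frac1{k!\,L^2b^k},\qquad\lambda=k!\,L\Big(\frac bq\Big)^{k-1},\qquad\Lambda=\exp(b),\\
K=\Lambda^k\big(1+2^kb\lambda\exp(\Lambda)\big),\qquad\eta=\frac q{2b\lambda K},
\end{gather*}
and suppose that \eqref{eq:codegree} fails. For $I\subseteq V$, let $W(I)$ be the sum of $w_T$ over the $k$-element subsets $T$ of $I$. For $0\le\beta\le b$ put
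\[
Z(\beta)=\sum_{I\subseteq V}q^{|I|}p^I\exp\big(\beta(|I|-\lambda W(I))\big).
\]
We will obtain incompatible lower and upper bounds on $Z(b)$.

\smallskip
\emph{The lower bound.}
Let $S$ contain each vertex $v$ independently with probability $qp(v)$, and let $I(S)$ be given by property $P(k,c)$. Then $\Ex|I(S)|\ge qs/c=4qs/b$. Let $T$ be a $k$-element subset of a block $B$, and let $e\supseteq B$ be an edge as in (a). If $T\subseteq I(S)$, then $e\cap S\ne T$, so $S$ contains $T$ and a further vertex of $e$. This has probability at most $q^kp^T\cdot qp(e)\le q^{k+1}p^T$. By (b),
\[
\lambda\,\Ex\,W(I(S))\le\lambda q^{k+1}\sum_Bw(B)p(B)^k\le\lambda q^{k+1}Ls=\frac{qs}b.
\]
Since $\Prob(I\subseteq S)=q^{|I|}p^I$, the number $Z(b)$ is the expectation of $\sum_{I\subseteq S}\exp(b(|I|-\lambda W(I)))$. Keeping only the term $I=I(S)$ and applying Jensen's inequality, we get
\begin{equation}\label{eq:lower}
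\ln Z(b)\ge b\Big(\frac{4qs}b-\frac{qs}b\Big)=3qs.
\end{equation}

\smallskip
\emph{The upper bound.}
Fix $\beta\in[0,b]$ and put $a=q\exp(\beta)\le\Lambda$. From now on, $I$ is a random subset of $V$, chosen with probability proportional to its term $a^{|I|}p^I\exp(-\beta\lambda W(I))$ in $Z(\beta)$. Write $m=\Ex|I|$. Then $(\ln Z)'(\beta)=m-\lambda\,\Ex\,W(I)$. We claim that
\begin{equation}\label{eq:energy}
\Ex\,W(I)\ge\frac{m^k}{k!\,Ls^{k-1}}-K\eta s.
\end{equation}

For $T\subseteq V$, the map $I\mapsto I\cup T$ is a bijection from the sets disjoint from $T$ to the sets containing $T$. Therefore
\begin{equation}\label{eq:insert}
\Prob(T\subseteq I)=a^{|T|}p^T\,\Ex\Big[\mathbf 1_{T\cap I=\emptyset}\exp\big(-\beta\lambda(W(I\cup T)-W(I))\big)\Big].
\end{equation}
In particular $\Prob(T\subseteq I)\le\Lambda^{|T|}p^T$. Every block $B$ has $p(B)\le1$ by (a), and so
\begin{equation}\label{eq:moment}
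\Ex\,2^{|B\cap I|}=\sum_{T\subseteq B}\Prob(T\subseteq I)\le\prod_{v\in B}(1+\Lambda p(v))\le\exp(\Lambda).
\end{equation}
Define
\[
g_I(v)=ap(v)\,\mathbf 1_{v\notin I}\exp\big(-\beta\lambda(W(I\cup\{v\})-W(I))\big).
\]
Then $0\le g_I\le\Lambda p$, and \eqref{eq:insert} for singletons gives $\Ex|g_I|=m$.

For the rest of the proof $T$ ranges over the $k$-element subsets of $V$. Let $\xi(I,T)$ be the sum of $w_{T'}$ over the $k$-element sets $T'\subseteq I\cup T$ with $|T'\cap T|\ge2$. When $T\cap I=\emptyset$ we have
\[
W(I\cup T)-W(I)=\sum_{v\in T}\big(W(I\cup\{v\})-W(I)\big)+\xi(I,T).
\]
Thus \eqref{eq:insert} and the inequality $\exp(-x)\ge1-x$ give
\begin{equation}\label{eq:tuple}
\begin{split}
\Prob(T\subseteq I)&=\Ex\big[g_I^T\exp(-\beta\lambda\xi(I,T))\big]\\
&\ge\Ex\,g_I^T-b\lambda\Lambda^kp^T\,\Ex\,\xi(I,T).
\end{split}
\end{equation}
We multiply this by $w_T$, sum over $T$, and estimate the two terms separately.

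For the second term, a block $B$ contributes to $\xi(I,T)$ only if it contains two vertices of $T$, and then it contributes at most $2^{k+|B\cap I|}w(B)$. By \eqref{eq:moment},
\[
\Ex\,\xi(I,T)\le2^k\exp(\Lambda)\sum_{\{u,v\}\subseteq T}w_{uv},
\]
where $\{u,v\}$ ranges over unordered pairs of distinct vertices. For each such pair,
\[
\sum_{T\supseteq\{u,v\}}w_Tp^T\le p(u)p(v)\sum_{B\supseteq\{u,v\}}w(B)p(B)^{k-2}\le p(u)p(v)w_{uv}.
\]
As \eqref{eq:codegree} fails, it follows that
\begin{equation}\label{eq:error}
\sum_Tw_Tp^T\,\Ex\,\xi(I,T)\le2^k\exp(\Lambda)\,\eta s.
\end{equation}

For the first term, expand $g_I(B)^k$ as a sum over ordered $k$-tuples of vertices of $B$. The tuples with a repeated vertex contribute at most $\binom k2\Lambda^k\sum_{v\in B}p(v)^2$, because $g_I\le\Lambda p$ and $p(B)\le1$. The others contribute $k!\sum_{T\subseteq B}g_I^T$. By (c) and the failure of \eqref{eq:codegree},
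\begin{align*}
\sum_Tw_Tg_I^T&\ge\frac1{k!}\sum_Bw(B)g_I(B)^k-\Lambda^k\sum_vp(v)^2w_v\\
&\ge\frac{|g_I|^k}{k!\,Ls^{k-1}}-\Lambda^k\eta s.
\end{align*}
Also $\Ex|g_I|^k\ge m^k$ by Jensen's inequality. Together with \eqref{eq:tuple} and \eqref{eq:error}, this proves \eqref{eq:energy}.

By \eqref{eq:energy} and the choice of $\lambda$,
\[
(\ln Z)'(\beta)\le m\Big(1-\Big(\frac{bm}{qs}\Big)^{k-1}\Big)+\lambda K\eta s\le\frac{qs}b+\frac{qs}{2b}.
\]
Here we used that the first summand is at most $m$, and is negative if $m>qs/b$. Finally, $Z(0)=\prod_v(1+qp(v))\le\exp(qs)$. Integrating over $[0,b]$ gives $\ln Z(b)\le\frac52qs$, contrary to \eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $H$ have property $P(k,c)$, and let $p:V\to[0,1]$ satisfy $s:=|p|>0$. Take as blocks some edges $e$ with $p(e)\le1$, with weights $w$ such that $|w|\le64s$, and $w_v\ge1$ whenever $p(v)>0$. Then
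\[
\sum_{u,v\in V}p(u)p(v)w_{uv}^2>\eta(k,c,64^k)\,s,
\]
where the sum includes $u=v$.
\end{corollary}
\begin{proof}
Conditions (a) and (b) of Lemma~\ref{lem:main} hold with $L=64^k$. For (c), we have $\sum_Bw(B)g(B)=\sum_vg(v)w_v\ge|g|$, and so $\sum_Bw(B)g(B)^k\ge|g|^k/|w|^{k-1}$ by Jensen's inequality. The conclusion follows from \eqref{eq:codegree}, since $p(v)^2w_v\le p(v)^2w_v^2$ for every $v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nets}}

\begin{proposition}\label{prop:round}
For all $k\ge2$ and $c\ge1$ there is a constant $C$ such that $\tau(H)\le C\tau^*(H)$ whenever $H$ or $H^*$ has property $P(k,c)$.
\end{proposition}
\begin{proof}
Let $\eta_0=\eta(k,c,64^k)$ and $\eta=\min\sset{1/2,\eta_0/32}$. By Observation~\ref{obs:vc} and Proposition~\ref{prop:spread}, it is enough to show that $H$ has no $\eta$-spread pair. Suppose that $(\mu,z)$ is one. By \eqref{eq:spread},
\begin{equation}\label{eq:four}
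\sum_{u,v}\mu(u)\mu(v)\Big(\sum_{e\ni u,v}z(e)\Big)^2=\sum_{e,f}z(e)z(f)\mu(e\cap f)^2\le\eta|z|.
\end{equation}
The equality holds because both sides are the sum of $\mu(u)\mu(v)z(e)z(f)$ over all $(u,v,e,f)$ with $u,v\in e\cap f$.

Suppose first that $H^*$ has property $P(k,c)$. Apply Corollary~\ref{cor:main} to $H^*$ with $p=z$, giving the weight $\mu(v)$ to the edge of $H^*$ that corresponds to $v$. The hypotheses hold because $z$ is a fractional matching, $|\mu|\le4|z|$, and $\mu(e)\ge1$ on the support of $z$. Here $w_{ef}=\mu(e\cap f)$, so the conclusion contradicts \eqref{eq:four}.

Now suppose that $H$ has property $P(k,c)$. Let $X$ be the set of vertices with $\deg_z(v)\ge1/8$. Then
\[
|z|\le\sum_v\mu(v)\deg_z(v)\le\mu(X)+\frac{|\mu|}8\le\mu(X)+\frac{|z|}2.
\]
Put $p=\mu/4$ on $X$ and $p=0$ elsewhere, so that $s=|p|\ge|z|/8$. Take as blocks the edges with $z(e)>0$, with weights $w=8z$. Each block has $p(e)\le1$. Each $v\in X$ has $w_v\ge1$; in particular it lies in a block, so $p(v)\le1$. Also $|w|\le64s$. Thus Corollary~\ref{cor:main} applies. But \eqref{eq:four} gives
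\[
\sum_{u,v}p(u)p(v)w_{uv}^2\le4\eta|z|\le32\eta s\le\eta_0s,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
The constant function $1/(\e|V|)$ is a fractional cover of the edges of size at least $\e|V|$, so (1) implies (2).

Assume (2), with nets of size at most $C/\e$, and let $k\ge\max\sset{2,2C}$ be an integer. If $(V,E)\in\HH$ is $k$-uniform and has an edge, then a $(k/|V|)$-net gives a cover of size at most $|V|/2$. Its complement is independent, so (3) holds.

Assume (3). As $\HH$ is hereditary, every $H\in\HH$ has property $P(k,c)$. Proposition~\ref{prop:round}, applied to $H$ and to $H^*$, gives (1) and (4).

Finally, assume (4). The class $\HH^*$ of duals of members of $\HH$ is hereditary and satisfies (1). By the implications already proved it satisfies (4), and this is statement (1) for $\HH$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}

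It remains to round fractional matchings. We work in the dual, where a matching becomes a set of vertices meeting each edge at most once. We first reduce all edges to bounded size, and then reduce their size one step at a time. A family of sets is \emph{linear} if any two of its members share at most one vertex. Both steps use the following dichotomy.

\begin{observation}\label{obs:greedy}
Let $G$ be an $\ell$-uniform hypergraph on $n$ vertices, where $\ell\ge2$, and let $M$ be a positive integer. Then either $G$ has an independent set of size at least $n/(2M\ell)$, or there is a linear family $\B$ of edges of $G$ in which every vertex has degree at most $M$ and at least $n/2$ vertices have degree exactly $M$.
\end{observation}
\begin{proof}
Let $\B$ be a maximal linear family of edges with all degrees at most $M$. Suppose that the set $X$ of vertices of degree less than $M$ has more than $n/2$ elements. Join two vertices of $X$ if they lie in a common member of $\B$. This graph has maximum degree less than $M\ell$, so it has an independent set $U$ of size at least $n/(2M\ell)$. An edge of $G$ contained in $U$ could be added to $\B$. Hence $U$ is independent in $G$.
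\end{proof}

\begin{lemma}\label{lem:large}
For every $c\ge1$ there is an integer $\ell\ge2$ such that the following holds for every positive integer $D$. If $H=(V,E)$ has property $P(2,c)$ and all its edges have size at most $D$, then some $U\subseteq V$ with $|U|\ge|V|/(2D\ell)$ meets every edge in fewer than $\ell$ vertices.
\end{lemma}
\begin{proof}
Choose $\ell\ge2$ with $3/\ell\le\eta(2,c,2)$, and let $n=|V|>0$. Apply Observation~\ref{obs:greedy}, with $M=D$, to the hypergraph of all $\ell$-element subsets of edges of $H$. The first outcome is the assertion of the lemma, so suppose that the second gives a family $\B$.

Put $p(v)=1/D$ if $v$ has degree $D$ in $\B$, and $p(v)=0$ otherwise. Then $s=|p|\ge n/(2D)$. Give each block in $\B$ the weight $1/\ell$, so that $|w|\le nD/\ell^2$, and $w_v=D/\ell$ whenever $p(v)>0$. We check the hypotheses of Lemma~\ref{lem:main} with $k=L=2$. Condition (a) holds since edges have size at most $D$. For (b),
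\[
\sum_Bw(B)p(B)^2\le\frac{nD}{\ell^2}\cdot\frac{\ell^2}{D^2}=\frac nD\le2s.
\]
For (c), the Cauchy--Schwarz inequality gives
\[
\sum_Bw(B)g(B)^2\ge\frac{(|g|D/\ell)^2}{|w|}\ge\frac{|g|^2D}n\ge\frac{|g|^2}{2s}.
\]
So \eqref{eq:codegree} holds with $\eta=\eta(2,c,2)$. On the other hand, $\sum_vp(v)^2w_v=s/\ell$. Since $\B$ is linear, we have $w_{uv}\le1/\ell$ for $u\ne v$, and so
\[
\sum_{u\ne v}p(u)p(v)w_{uv}^2\le\frac1\ell\sum_Bw(B)p(B)^2\le\frac{2s}\ell.
\]
Thus the left-hand side of \eqref{eq:codegree} is at most $3s/\ell$, a contradiction.
\end{proof}

The next proof takes a union bound over small subsets of an independent set, in the manner of Kleitman and Winston \cite{kleitmanwinston}.

\begin{lemma}\label{lem:small}
For every $c\ge1$ and every integer $D\ge2$ there is $\gamma>0$ such that the following holds. If $H=(V,E)$ has property $P(2,c)$ and all its edges have size at most $D$, then some $U\subseteq V$ with $|U|\ge\gamma|V|$ meets every edge in fewer than $D$ vertices.
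\end{lemma}
\begin{proof}
After deleting the smaller edges we may assume that $H$ is $D$-uniform, and we need a large independent set. For $D=2$ this is property $P(2,c)$, so let $D\ge3$. A single vertex is independent, so we may also assume that $n=|V|$ is large in terms of $c$ and $D$.

Put $\e=1/(50cD^2)$. Choose $0<\delta<1/4$, depending only on $c$ and $D$, so that $V$ has at most $\exp(2^{-D}\e n/2)$ subsets of size at most $2\delta n$. For $J\subseteq V$, let $G_J$ be the $(D-2)$-uniform hypergraph with edges
\[
\sset{e\setminus J:\ e\in E,\ |e\cap J|=2}.
\]
For every $J$ with $|J|\le2\delta n$ and $\nu(G_J)\ge\e n$, fix a maximum matching of $G_J$. A uniformly random set $S\subseteq V$ meets all members of this matching with probability at most $(1-2^{-D})^{\e n}\le\exp(-2^{-D}\e n)$. By the union bound, and since $n$ is large, there is a set $S$ with $|S|\ge n/3$ that is disjoint from some edge of $G_J$ for every such $J$.

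Let $I=I(S)$ be given by property $P(2,c)$, so that $|I|\ge n/(3c)$. If $J\subseteq I$, then $S$ meets every edge $e\setminus J$ of $G_J$, for otherwise $e\cap S=e\cap J$ is a two-element subset of $I$. Therefore
\begin{equation}\label{eq:fingerprint}
\nu(G_J)<\e n\quad\text{for all $J\subseteq I$ with $|J|\le2\delta n$.}
\end{equation}

Put $\pi=\binom D2\delta^2(1-\delta)^{D-2}$ and $M=\ceil{1/\pi}$. Apply Observation~\ref{obs:greedy} to the hypergraph on $I$ formed by the edges of $H$ contained in $I$. The first outcome gives an independent set of $H$ of size at least $n/(6cMD)$, as required. Suppose that the second outcome gives a family $\B$. Then $|\B|\ge M|I|/(2D)$.

Let $J$ contain each vertex of $I$ independently with probability $\delta$. By Chebyshev's inequality, $\Prob(|J|>2\delta n)\le1/(\delta n)\le\e$. Since always $\nu(G_J)\le n$, it follows from \eqref{eq:fingerprint} that $\Ex\,\nu(G_J)\le2\e n$.

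For a lower bound, select each $e\in\B$ with $|e\cap J|=2$ independently with probability $1/(2DM\pi)$. Overall, each $e\in\B$ is selected with probability $1/(2DM)$. Let $e,f\in\B$ satisfy $e\cap f=\{v\}$. Conditional on $v\notin J$, their selections are independent. So the probability that both are selected and $v\notin J$ is at most $(1-\delta)^{-1}(2DM)^{-2}\le2(2DM)^{-2}$. There are at most $|\B|DM/2$ unordered intersecting pairs in $\B$. Discard one member of each selected pair whose common vertex is outside $J$. For the remaining selected edges $e$, the sets $e\setminus J$ form a matching of $G_J$. Hence
\[
\Ex\,\nu(G_J)\ge\frac{|\B|}{2DM}-\frac{|\B|}{4DM}\ge\frac{|I|}{8D^2}\ge\frac n{24cD^2}>2\e n,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:pack}
For every $c\ge1$ there is $\alpha>0$ such that $\nu(H)\ge\alpha\tau^*(H)$ whenever $H^*$ has property $P(2,c)$.
\end{proposition}
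\begin{proof}
We may assume that $c\ge2$. Let $z$ be a rational maximum fractional matching of $H$, and let $D$ be a common denominator of its values. Form $G$ from $H^*$ by replacing each vertex $e$ by $Dz(e)$ copies, all lying in the same edges as $e$. Then $G$ has $D\tau^*(H)$ vertices, and its edges have size at most $D$.

We claim that $G$ has property $P(2,c)$. Let $S$ be a set of vertices of $G$, and let $\Gamma$ be the graph on $S$ formed by the two-element intersections of $S$ with edges of $G$. Let $S_1$ consist of the vertices of $S$ that are the only copy in $S$ of their original. If a vertex of $S\setminus S_1$ has a neighbor in $\Gamma$, then its original has exactly two copies in $S$, and these form a component of $\Gamma$. So we can take half of $S\setminus S_1$, together with the subset of $S_1$ given by property $P(2,c)$ of $H^*$. This is an independent set of $\Gamma$ of size at least $|S|/c$, which proves the claim.

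Lemma~\ref{lem:large} gives a set of at least $\tau^*(H)/(2\ell)$ vertices of $G$ that meets every edge in fewer than $\ell$ vertices, where $\ell$ depends only on $c$. Restrict $G$ to this set and apply Lemma~\ref{lem:small} with the edge sizes $\ell-1,\ell-2,\dots,2$ in turn, restricting again each time. We obtain a set $U$ of size at least $\alpha\tau^*(H)$ that meets every edge of $G$ at most once, where $\alpha>0$ depends only on $c$. The members of $U$ are copies of nonempty edges of $H$, no two of which share a vertex. Thus $\nu(H)\ge|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Since $\tau^*\le\tau$, statement (1) implies (2).

Assume that $\tau^*\le C\nu$ on $\HH$, where $C\ge1$. Given $H=(V,E)\in\HH$, delete all vertices that do not lie in exactly two edges, and call the result $H'$. Two edges intersect in $H'$ if and only if they are adjacent in the Delaunay graph of $H$. If $H'$ has $m$ nonempty edges, then giving each of them the weight $1/2$ shows that $\tau^*(H')\ge m/2$. So $H'$ has a matching of size at least $m/(2C)$. Together with the empty edges, it forms an independent set of size at least $|E|/(2C)$ in the Delaunay graph. Thus (2) implies (3).

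Assume (3), and let $H=(V,E)\in\HH$. A $2$-uniform subhypergraph of $H^*$ with vertex set $S\subseteq E$ is, up to repeated edges, a spanning subgraph of the Delaunay graph of $(V,S)\in\HH$. Hence $H^*$ has property $P(2,c)$. Propositions~\ref{prop:round} and~\ref{prop:pack} give $\tau(H)\le C\tau^*(H)\le(C/\alpha)\nu(H)$, where $C$ and $\alpha$ depend only on $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:union}}

Both lemmas in this section are standard applications of the sampling method of Clarkson and Shor \cite{clarksonshor}. We include the short proofs.

\begin{lemma}\label{lem:faces}
Let $H$ be as in Theorem~\ref{thm:union}. The Delaunay graph of any subhypergraph of $H$ with $n\ge1$ edges has at most $66n\varphi(n)$ edges.
\end{lemma}
\begin{proof}
Consider the arrangement of the boundaries of the $n$ corresponding regions. It suffices to count the faces that lie in exactly two regions. A face with no crossing on its boundary is bordered by a curve that has no crossings at all. Each such curve borders two faces, so there are at most $2n$ faces of this kind.

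Each of the other faces being counted is incident with a crossing that lies in the interior of at most two regions. If we keep each region independently with probability $1/2$, then such a crossing survives and lies on the boundary of the union with probability at least $1/16$. So there are at most $16n\varphi(n)$ such crossings, and each is incident with at most four faces.
\end{proof}

\begin{lemma}\label{lem:delaunay}
Let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing, and let $H$ have a nonempty edge. Suppose that the Delaunay graph of every subhypergraph of $H$ with $n\ge 1$ edges has at most $n\psi(n)$ edges. Then $H$ is $200\,\psi(2\ceil{\tau^*(H)})$-sparse.
\end{lemma}
\begin{proof}
Let $z$ be a fractional matching. The required inequality is trivial if $|z|\le1$. Otherwise put $N=\ceil{|z|}\le2|z|$. Let $S$ contain each edge $e$ independently with probability $z(e)/2$, and let $Y$ be the number of edges in the Delaunay graph of $(V,S)$.

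Let $e$ and $f$ be distinct edges with a common vertex $v$. As $\deg_z(v)\le1$, with probability at least $z(e)z(f)/8$ they are the only members of $S$ containing $v$. Hence
\[
\sum_{e\cap f\ne\emptyset}z(e)z(f)\le|z|+16\,\Ex\,Y.
\]
Split $S$ into $j=\ceil{|S|/N}$ groups of size at most $N$. Two members of $S$ that are adjacent in the Delaunay graph remain adjacent when all groups not containing them are deleted. So $Y\le j^2\cdot2N\psi(2N)$. The mean and the variance of $|S|$ are at most $N/2$, which gives $\Ex\,j^2\le\Ex(|S|/N+1)^2<3$. The sum above is therefore at most $|z|+96N\psi(2N)\le200\,\psi(2N)|z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $H_\e$ consist of the edges of $H$ of size at least $\e|V|$, where $0<\e\le1$. We may assume that it has a nonempty edge. Since $\tau^*(H_\e)\le1/\e$, Lemmas~\ref{lem:faces} and~\ref{lem:delaunay} show that $H_\e$ is $O(\varphi(4/\e))$-sparse. The first assertion now follows from Theorem~\ref{thm:sparse}.

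Suppose that $\varphi$ is constant. By Lemma~\ref{lem:faces} and Tur\'an's theorem, the subhypergraphs of all hypergraphs $H$ as in the statement satisfy condition (3) of Theorem~\ref{thm:linear} with $c=132\varphi+1$. Hence $\tau(H)=O(\nu(H))$ and $\tau(H_\e)=O(\nu(H_\e))=O(1/\e)$.
\end{proof}

\end{document}
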